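\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\renewcommand{\L}{{\mathbb L}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Sym}{\mathop{\rm Sym}}
\newcommand{\Bun}{{\mathfrak{Bun}}}
\newcommand{\sB}{{\mathfrak B}}
\newcommand{\sP}{{\mathfrak P}}
\newcommand{\sU}{{\mathfrak U}}
\newcommand{\sX}{{\mathfrak X}}
\newcommand{\sY}{{\mathfrak Y}}
\newcommand{\sZ}{{\mathfrak Z}}
\newcommand{\Khat}{\widehat K_0({\rm Var}_k)}
\newcommand{\KhatG}{\widehat K_0^G({\rm Var}_k)}
\newcommand{\Waff}{W_{\rm aff}}

\begin{document}

\title{On Counting Sections and the Motive of the Stack of Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

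\begin{abstract}
Behrend and Dhillon conjectured a formula for the motive of the stack of
$G$-bundles on a curve $C$, and proved it for $G=\SL_n$ and for $C=\pp^1$.
We give short proofs of both cases, over any field. For $\SL_n$ we count
bundles with a section in two ways. Serre duality then gives a linear
equation whose only solution is the formula. The same argument settles the
case $G=\Sp_{2n}$. For $\pp^1$ we count alcoves.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be any field. We denote by $\mu(Y)$ the class of a variety $Y$ in
the Grothendieck ring, by $\L$ the class of the affine line, and by $\Khat$
the ring obtained by inverting $\L$ and completing with respect to
dimension.

Fix a smooth projective geometrically connected curve $C$ of genus $g$ and a
split connected semisimple group $G$, both over $k$. Behrend and Dhillon
\cite{BD} conjectured that the stack of $G$-bundles on $C$ satisfies
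\begin{equation}\label{main}
\mu(\Bun_{G,C})=|\pi_1(G)|\,\L^{(g-1)\dim G}\prod_{i=1}^r Z(C,\L^{-d_i})\,,
\end{equation}
once the motive is made multiplicative in $G$-torsors. Here $Z$ is the
motivic zeta function and the $d_i$ are the degrees of the Weyl group. They
proved (\ref{main}) for $G=\SL_n$ and for $C=\pp^1$. Our purpose is to
simplify the proof of this theorem. The general conjecture is not addressed.

For $\SL_n$, the proof in \cite{BD} approximates the stack by the schemes of
matrix divisors of \cite{BGL}. It needs the smoothness of their fixed
determinant loci, a Bia\l ynicki-Birula decomposition with its tangent
weights, two codimension estimates and a double limit. Convergence comes
from the theory of instability. Matrix divisors also underlie the formula
for the Voevodsky motive in \cite{HPL}.

In Section~\ref{sln} we replace all of this by one identity. A nonzero
section of a bundle spans a line subbundle, so bundles with a nonzero
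section can be counted by induction on the rank. Serre duality compares this
count with the one for the dual bundles. The zero sections contribute the
unknown motive, and we solve for it. Convergence comes out of the same
induction. The idea is a geometric version of the computation of the volume
of $\SL_n$ by Siegel \cite{Si} and Weil \cite[Chapter~III]{We}, with Serre
duality in the role of Poisson summation. Motivic counts of bundles with a
section appear in \cite{MR}, where (\ref{main}) for $\SL_n$ is an input, and
motivic counts of flags of subbundles appear in \cite{FSS}.

In Section~\ref{p1} we treat $\pp^1$. Like \cite{BD}, we start from the
classification of bundles and arrive at a sum over dominant cocharacters. We
do without Ramanathan's specialization theorem and the theory of
instability, and a short count of alcoves replaces the appeal to \cite{KR}.
The last step is Bott's formula, which is quoted in \cite{BD}. We include
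Steinberg's proof of it.

Finally, in Section~\ref{sp}, we observe that the argument for $\SL_n$ also
proves (\ref{main}) for $\Sp_{2n}$. We have not found this case in the
literature.

\section{The Motive of a Stack}

\subsection{Conventions}

Stacks are algebraic, locally of finite type over $k$, with affine diagonal.
A stack of finite type is a finite disjoint union of locally closed
quotients $[Y/\GL_N]$ of varieties \cite[Proposition~3.5.9]{Kr}. Its motive
is defined as the sum of the fractions $\mu(Y)/\mu(\GL_N)$. These make sense
because $\L^j-1$ is a unit of $\Khat$ for $j>0$. The motive is additive,
respects products, is multiplicative in $\GL_N$-torsors, and tends to $0$ as
the dimension tends to $-\infty$; see \cite[\S2]{BD} or \cite{Ek}.

A stack is {\em essentially of finite type} if, for every $N$, it has an
open substack of finite type whose complement has dimension less than $-N$.
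Its motive is the limit of the motives of these open substacks. The next
lemma shows that this agrees with the definition in \cite{BD}.

\subsection{Two rules of computation}

\begin{lemma}\label{add}
Let $\sX$ be a countable disjoint union of locally closed substacks $\sZ_i$.
Then $\sX$ is essentially of finite type if and only if every $\sZ_i$ is and
$\dim\sZ_i\to-\infty$. In this case $\mu(\sX)=\sum\mu(\sZ_i)$.
\end{lemma}

\begin{proof}
An open substack of finite type meets only finitely many $\sZ_i$, by
compactness of the constructible topology. Conversely, finitely many
substacks of finite type always lie in one open substack of finite type. So,
up to dimension less than $-N$, the lemma is finite additivity.
\end{proof}

\begin{lemma}\label{fib}
Let $\sX\to\sY$ be a morphism of finite type, with $\sY$ essentially of
finite type. Suppose that the fibre over every field-valued point has the
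form ${\mathbb A}^p\times B\Ga^q$, where $p-q$ is a fixed integer $e$. Then
$\sX$ is essentially of finite type, $\dim\sX=\dim\sY+e$, and
$\mu(\sX)=\L^e\mu(\sY)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{add} we may assume that $\sY=[Y/\GL_N]$. Base change to $Y$
multiplies both motives by the unit $\mu(\GL_N)$ and adds $N^2$ to both
dimensions, so we may assume that $\sY$ is an integral variety. The
description of the generic fibre then spreads out over a dense open subset
\cite[Appendix~B]{Ry}. We conclude by noetherian induction, since
$\mu(B\Ga)=\mu(\GL_2/\Ga)/\mu(\GL_2)=\L^{-1}$.
\end{proof}

For example, let $F$ and $F'$ be families of vector bundles on $C$. The
stack of extensions of $F$ by $F'$ is, locally on the base, the quotient
$[V^1/V^0]$, where $V^0\to V^1$ is a complex of vector bundles computing the
cohomology of $F^\vee\otimes F'$. Its fibres are
${\rm Ext}^1(F,F')\times B{\rm Hom}(F,F')$. So Lemma~\ref{fib} applies, with
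\begin{equation}\label{ext}
e=-\chi(F^\vee\otimes F')\,.
\end{equation}

\section{The Main Theorem}

Let $C^{(m)}$ be the variety of effective divisors of degree $m$ on $C$, and
put $Z(C,u)=\sum_m\mu(C^{(m)})u^m$. As $\dim C^{(m)}=m$, this series
converges at $u=\L^{-i}$ for $i\geq2$. Let $X_*$ be the cocharacter lattice
of a split maximal torus of $G$, let $r$ be its rank, and let $Q^\vee$ be
the coroot lattice, so that $\pi_1(G)=X_*/Q^\vee$. The integers
$d_1,\ldots,d_r$ are the degrees of the basic invariants of the Weyl group
$W$. The ring $\KhatG$ is $\Khat$ modulo the {\em torsor relations}
$\mu(Y)=\mu(G)\mu(X)$, one for each $G$-torsor $Y\to X$ of varieties.

\begin{theorem}[Behrend--Dhillon]\label{thm}
The stack $\Bun_{G,C}$ is essentially of finite type and satisfies
{\rm(\ref{main})} in the following cases:
\begin{enumerate}
\item[(a)] in $\Khat$, if $G=\SL_n$ and $C$ is arbitrary;
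\item[(b)] in $\KhatG$, if $C=\pp^1$ and $G$ is arbitrary.
\end{enumerate}
\end{theorem}

\section{The Case of $\SL_n$}\label{sln}

For the induction we let the determinant vary. Let $S$ be a $k$-scheme of
finite type and $\Lambda$ a line bundle on $C\times S$, of degree $d$ on
every fibre. Denote by $\sB_n(\Lambda)$ the $S$-stack of vector bundles $E$
of rank $n$ on $C$ with an isomorphism $\det E\cong\Lambda$. Deformations
are governed by $\mathfrak{sl}(E)$, so this stack is smooth over $S$ of
relative dimension $(n^2-1)(g-1)$. Put
$$\chi=\chi(E)=d-n(g-1)\,,\qquad
\beta_n=\L^{(n^2-1)(g-1)}\prod_{i=2}^nZ(C,\L^{-i})\,.$$
Theorem~\ref{thm}(a) is the case $S={\rm Spec}\,k$, $\Lambda=\O$ of the
following.

\begin{proposition}\label{rel}
The stack $\sB_n(\Lambda)$ is essentially of finite type, and its motive is
$\mu(S)\beta_n$.
\end{proposition}

We argue by induction on $n$, for all $(S,\Lambda)$ at once. We have
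$\sB_1(\Lambda)=S$, so let $n\geq2$ and assume the proposition in rank
$n-1$.

Let $\sP(\Lambda)$ be the stack of pairs $(E,s)$, with $E$ in
$\sB_n(\Lambda)$ and $s$ a section of $E$. It is representable and of finite
type over $\sB_n(\Lambda)$, with fibres $H^0(E)$. The closed substack $s=0$
is a copy of $\sB_n(\Lambda)$. Call its complement $\sP^*(\Lambda)$.

\begin{lemma}\label{unfold}
The stack $\sP^*(\Lambda)$ is essentially of finite type, and its motive is
$\L^{\chi}\mu(S)\beta_n$.
\end{lemma}

\begin{proof}
The zero scheme of $s$ is finite over $\sP^*(\Lambda)$. Consider its
flattening stratification. On the stratum $\sP_m$ where it has degree $m$,
it is a relative effective divisor $D$, and $s$ amounts to an exact sequence
of vector bundles
$$0\longrightarrow\O(D)\longrightarrow E\longrightarrow F\longrightarrow0\,,
\qquad \det F\cong\Lambda(-D)\,.$$
Thus $\sP_m$ is the stack of extensions of $F$ by $\O(D)$ over
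$\sB_{n-1}(\Lambda(-D))$, where $\Lambda(-D)$ is a family parameterized by
$S\times C^{(m)}$. By Riemann--Roch, the exponent (\ref{ext}) is
$$-\chi(F^\vee(D))=\chi+(2n-1)(g-1)-nm\,.$$
By Lemma~\ref{fib} and the induction hypothesis, $\sP_m$ is essentially of
finite type, its dimension is a constant plus $m-nm$, and
$$\mu(\sP_m)=\L^{\chi+(2n-1)(g-1)-nm}\mu(S)\,\mu(C^{(m)})\,\beta_{n-1}\,.$$
Now sum over $m$ by Lemma~\ref{add}, and note that
$\beta_n=\L^{(2n-1)(g-1)}Z(C,\L^{-n})\beta_{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rel}]
Tensoring with a line bundle $M$ on $C$ identifies $\sB_n(\Lambda)$ with
$\sB_n(\Lambda\otimes M^n)$. So we may assume that $\chi>0$. Write
$\sB=\sB_n(\Lambda)$.

Every $E$ now has a nonzero section, so $\sP^*(\Lambda)\to\sB$ is
surjective. By Lemma~\ref{unfold}, choose $\sU\subset\sP^*(\Lambda)$ open of
finite type, with complement of dimension less than $-N$. Choose an open
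substack of $\sB$ of finite type containing the image of $\sU$. Its
complement lies in the image of the complement of $\sU$. Since
representable morphisms do not raise dimension, it has dimension less than
$-N$. Hence $\sB$ is essentially of finite type.

Let $\omega$ be the canonical bundle of $C$ and
$\Lambda'=\Lambda^{-1}\otimes\omega^n$. The functor
$E\mapsto E^\vee\otimes\omega$ identifies $\sB$ with $\sB_n(\Lambda')$, and
changes $\chi$ into $-\chi$. Put $b=\mu(\sB)$ and $\beta=\mu(S)\beta_n$.
By Lemma~\ref{unfold}, both $\sP(\Lambda)$ and $\sP(\Lambda')$ are
essentially of finite type, and
$$\mu(\sP(\Lambda))=b+\L^\chi\beta\,,\qquad
\mu(\sP(\Lambda'))=b+\L^{-\chi}\beta\,.$$
On the locally closed substack $\sB^j\subset\sB$ where $h^0(E)=j$, Serre
duality gives $h^0(E^\vee\otimes\omega)=j-\chi$. So Lemmas~\ref{add}
and~\ref{fib} give
$$\mu(\sP(\Lambda))=\sum_j\L^j\mu(\sB^j)=\L^\chi\mu(\sP(\Lambda'))\,.$$
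Therefore
$$b+\L^\chi\beta=\L^\chi b+\beta\,.$$
Since $\L^\chi-1$ is a unit, $b=\beta$.
\end{proof}

\section{The Case of $\pp^1$}\label{p1}

Put $t=\L^{-1}$. Choose a Borel subgroup containing the maximal torus, and
let $2\rho$ be the sum of the positive roots. For $\lambda\in X_*$ dominant,
let $P_\lambda$ be the parabolic subgroup whose roots are the $\alpha$ with
$(\lambda,\alpha)\geq0$. Let $E_\lambda$ be the $G$-bundle obtained by
gluing the trivial bundles over $k[z]$ and $k[z^{-1}]$ along $\lambda(z)$,
and let $A_\lambda$ be its automorphism group scheme.

\subsection{The strata}

By the theorem of Grothendieck and Harder, every $G$-bundle on the
projective line over an algebraically closed field is isomorphic to exactly
one $E_\lambda$ (see \cite[\S4]{Ra}). Orbits of algebraic groups are locally
closed, so each $BA_\lambda\to\Bun_{G,\pp^1}$ is an immersion. Hence the
$BA_\lambda$ stratify $\Bun_{G,\pp^1}$.

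\begin{lemma}\label{aut}
We have $\dim A_\lambda=\dim P_\lambda+(\lambda,2\rho)$ and
$\mu(BA_\lambda)=t^{(\lambda,2\rho)}\mu(BP_\lambda)$.
\end{lemma}

\begin{proof}
For a $k$-algebra $R$, the group $A_\lambda(R)$ consists of the
$a\in G(R[z])$ with $\lambda(z)^{-1}a\lambda(z)\in G(R[z^{-1}])$. In a
faithful representation, this forces the blocks of $a$ which lower the
$\lambda$-weight to vanish. So $a\in P_\lambda(R[z])$, and we can write
$a=h\prod_{(\lambda,\alpha)>0}u_\alpha(f_\alpha)$, with $h$ in the
centralizer of $\lambda$ and $u_\alpha$ the root subgroups. The condition
now says that $h$ is constant and $\deg f_\alpha\leq(\lambda,\alpha)$.

Let $A^j\subset A_\lambda$ be the subgroup of elements which are constant
modulo $z^j$. Then $A^1=A_\lambda$ and $A^j=P_\lambda$ for large $j$.
Writing $a\equiv(1+z^jX)a(0)$ modulo $z^{j+1}$ defines a surjective
homomorphism
$$A^j\longrightarrow{\mathfrak g}_{\geq j}\rtimes P_\lambda\,,\qquad
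{\mathfrak g}_{\geq j}=\bigoplus_{(\lambda,\alpha)\geq j}{\mathfrak g}_\alpha\,,$$
under which $A^{j+1}$ is the preimage of $P_\lambda$. So $A^j$ acts on
$A^j/A^{j+1}={\mathfrak g}_{\geq j}$ by affine transformations, and the
fibres of $BA^{j+1}\to BA^j$ are affine spaces. Apply Lemma~\ref{fib} and
use $\sum_{j\geq1}\dim{\mathfrak g}_{\geq j}=(\lambda,2\rho)$.
\end{proof}

In particular $\dim BA_\lambda\to-\infty$, so $\Bun_{G,\pp^1}$ is
essentially of finite type.

For a parabolic $P$, choose an embedding $P\subset\GL_N$. The variety
$(G\times\GL_N)/P$ is a $G$-torsor over $\GL_N/P$ and a $\GL_N$-torsor over
$G/P$. Dividing its motive by $\mu(\GL_N)$ gives $\mu(G)\mu(BP)=\mu(G/P)$ in
$\KhatG$. There are only finitely many $P_\lambda$, so finitely many torsor
relations suffice to give
\begin{equation}\label{sum}
\mu(G)\,\mu(\Bun_{G,\pp^1})=
\sum_{\lambda\text{ dominant}}t^{(\lambda,2\rho)}\mu(G/P_\lambda)\,.
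\end{equation}

\subsection{Counting alcoves}

The hyperplanes $(\,\cdot\,,\alpha)=m$, for $m\in{\mathbb Z}$, cut
$V=X_*\otimes{\mathbb R}$ into alcoves. We call these hyperplanes walls. Let
$\sigma_0$ be the alcove on which $-1<\alpha<0$ for all $\alpha>0$. For a
point or an alcove $x$, let $n(x)$ be the number of walls strictly
separating $x$ from $\sigma_0$. For a Coxeter group $W'$, write
$W'(t)=\sum_{w\in W'}t^{\ell(w)}$. The group $\Waff=Q^\vee\rtimes W$
permutes the alcoves simply transitively, with $\ell(w)=n(w\sigma_0)$, so
$\Waff(t)=\sum_\sigma t^{n(\sigma)}$.

\begin{lemma}\label{alcove}
The right hand side of {\rm(\ref{sum})} equals $|\pi_1(G)|\,\Waff(t)/W(t)$.
\end{lemma}

\begin{proof}
The Bruhat cells of $G/P_\lambda$ are indexed by $\nu\in W\lambda$ and have
dimension $c(\nu)=\#\{\alpha>0:(\nu,\alpha)<0\}$. Counting walls one root at
a time, we find
$$n(\nu)=\sum_{\alpha>0}|(\nu,\alpha)|-c(\nu)=(\lambda,2\rho)-c(\nu)\,.$$
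So the sum in (\ref{sum}) is $\sum_{\nu\in X_*}t^{n(\nu)}$.

The walls through $\nu$ form a translate of the arrangement of $W$, and its
chambers correspond to the alcoves $\sigma$ with $\nu\in\bar\sigma$. Any
other wall separates such a $\sigma$ from $\sigma_0$ exactly when it
separates $\nu$ from $\sigma_0$. Hence these alcoves contribute
$t^{n(\nu)}W(t)$ to $\Waff(t)$. Each closed alcove is a fundamental domain
for $\Waff$, and so contains exactly $|X_*/Q^\vee|$ points of $X_*$. Summing
over $\nu$ gives $W(t)\sum_\nu t^{n(\nu)}=|\pi_1(G)|\,\Waff(t)$.
\end{proof}

We use two theorems of Solomon on a finite reflection group $W'$ acting on
$V$. First, the Hilbert series of $(\Sym V)^{W'}$ is $(1-t)^{-r}W'(t)^{-1}$
\cite{So2}. Second, $(\Sym V\otimes\bigwedge V)^{W'}$ is the exterior
algebra over $(\Sym V)^{W'}$ on the differentials of the basic invariants
\cite{So1}.

\begin{lemma}[Bott \cite{Bo}]\label{bott}
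We have $\Waff(t)/W(t)=\prod_{i=1}^r(1-t^{d_i-1})^{-1}$.
\end{lemma}

\begin{proof}[Proof, after Steinberg \cite{St}]
We may assume that the root system is irreducible. Let $I$ be the set of the
$r+1$ simple reflections of $\Waff$, and let $W_J$ be the subgroup generated
by $J\subset I$. Then $\Waff(t)/W_J(t)$ enumerates the $w$ with
$\ell(ws)>\ell(w)$ for all $s\in J$. As $\Waff$ is infinite, every $w$
satisfies this inequality for some $s\in I$. Inclusion--exclusion gives
$$\Waff(t)^{-1}=\sum_{J\neq I}(-1)^{r-|J|}\,W_J(t)^{-1}\,.$$
The faces of the alcoves decompose the torus $V/Q^\vee$ into cells. There is
one $W$-orbit of cells for each $J\neq I$, of dimension $r-|J|$, and its
stabilizer $W_J$ fixes the cell pointwise. By the Hopf trace formula,
$$\sum_{J\neq I}(-1)^{r-|J|}\,{\rm Ind}_{W_J}^W1
=\sum_p(-1)^p\textstyle\bigwedge^pV$$
as virtual representations of $W$. Tensor with $\Sym V$ and take the Hilbert
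series of the invariants. By Solomon's theorems, the result is
$$(1-t)^{-r}\Waff(t)^{-1}=\prod_{i=1}^r\frac{1-t^{d_i-1}}{1-t^{d_i}}
=(1-t)^{-r}W(t)^{-1}\prod_{i=1}^r(1-t^{d_i-1})\,.\qedhere$$
\end{proof}

The Bruhat decomposition of $G$ shows that
$\mu(G)=\L^{\dim G}(1-t)^rW(t)$, which is the unit
$\L^{\dim G}\prod_i(1-t^{d_i})$. So (\ref{sum}) and the last two lemmas give
$$\mu(\Bun_{G,\pp^1})=|\pi_1(G)|\,\L^{-\dim G}
\prod_{i=1}^r\frac1{(1-t^{d_i})(1-t^{d_i-1})}\,.$$
The $i$th factor is $Z(\pp^1,\L^{-d_i})$. This proves Theorem~\ref{thm}(b).

\section{The Case of $\Sp_{2n}$}\label{sp}

This section is not needed for Theorem~\ref{thm}.

\begin{proposition}
Formula {\rm(\ref{main})} holds in $\Khat$ for $G=\Sp_{2n}$ and every $C$.
\end{proposition}

\begin{proof}
We follow Section~\ref{sln}. Now let $\sB_n(\Lambda)$ be the $S$-stack of
bundles of rank $2n$ with a perfect alternating form with values in
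$\Lambda$. It is smooth over $S$ of relative dimension $(2n^2+n)(g-1)$, and
$\sB_0(\Lambda)=S$. Put
$$\chi=n(d+2-2g)\,,\qquad
\beta_n=\L^{(2n^2+n)(g-1)}\prod_{i=1}^nZ(C,\L^{-2i})\,.$$
The proof of Proposition~\ref{rel} applies unchanged, with
$\Lambda\otimes M^2$ for the twist and $\Lambda'=\Lambda^{-1}\otimes\omega^2$.
It remains to prove Lemma~\ref{unfold} in this setting, for $n\geq1$.

On $\sP_m$, put $H=\O(D)^\perp$ and $F=H/\O(D)$. Then $(F,D)$ is a point of
$\sB_{n-1}(\Lambda)\times C^{(m)}$, and $H$ is an extension of $F$ by
$\O(D)$. Conversely, take a family of such extensions over an affine scheme
$T$, and give $H$ the form pulled back from $F$. Locally on $C\times T$, the
extension splits, so $H$ embeds as $\O(D)^\perp$ in a symplectic bundle $E$,
uniquely up to isomorphism. The automorphisms of $E$ fixing $H$ are the
transvections, which form the line bundle
${\mathcal H}om(E/H,\O(D))=\Lambda^{-1}(2D)$. So the choices of $E$ form a
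gerbe banded by this line bundle. The gerbe is neutral, because coherent
$H^2$ vanishes on $C\times T$. Hence the stack of choices of $E$ is
isomorphic to the stack of extensions of $\O$ by $\Lambda^{-1}(2D)$.

We can therefore apply Lemma~\ref{fib} twice, with total exponent
$$-\chi(F^\vee(D))-\chi(\Lambda^{-1}(2D))=\chi+(4n-1)(g-1)-2nm\,.$$
The dimension of $\sP_m$ is a constant plus $m-2nm$. Summing over $m$ gives
$\L^\chi\mu(S)\beta_n$, since
$\beta_n=\L^{(4n-1)(g-1)}Z(C,\L^{-2n})\beta_{n-1}$.
\end{proof}

\end{document}
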